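# Universal power laws in a rank-ordered asset model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asset-distribution model of Kawamura and Hatano, in which $N$ companies trade with their neighbours in rank and receive a common subsidy tied to the largest company. First, we prove that the model obeys Zipf's law. No balance between gains and losses is needed: the exponent is one for every nontrivial bounded trading rule. Rescaling the subsidy produces any other exponent $b>1$. Next, we determine the finite-size correction for the original, conservative rule. In logarithmic mean, the top $r$ companies hold the share $(r/N)^{\varepsilon}$ up to a bounded factor, where $\varepsilon=(\log\log N-\log\log\log N+O(1))/\log N$.

**Keywords:** Zipf's law, universality, interacting particle system, finite-size correction

## 1. Introduction

Many rankings follow Zipf's law: the size of the entity of rank $r$ is roughly proportional to $1/r$ [1]. The usual explanation is proportional change. If independent entities are repeatedly multiplied by random factors $U$ and kept above a fixed floor, their cumulative distribution decays as $x^{-b}$, where $\mathbb E U^b=1$ [2–4]. Beare and Toda obtained the corresponding equation for Markov-modulated growth with resetting [5]. The value $b=1$ then requires a balance between gains and losses. Related balance conditions characterize Zipf's law for firms with birth and death [6] and for rank-based Atlas models [7].

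Kawamura and Hatano [8, 9] considered two models. For a population model with a fixed floor, they derived the exponent equation and found that asymmetric changes move $b$ away from one. In their asset-distribution model, each company pays a fraction $\alpha$ of its asset to the next company in rank, and from time to time every company receives $\alpha x_1/N$, where $x_1$ is the largest asset. They observed Zipf's law in simulations. Their explanation treats neighbouring assets as equal and leaves out the feedback from $x_1$. We know of no proof for this model.

The first purpose of this paper is to give a proof, and to show that the law survives every asymmetry of the trades. The idea that a moving floor can set the exponent is not ours. Malcai, Biham and Solomon [10] tied the floor to the mean size and found an exponent insensitive to the random factors, using simulations and a normalization argument that assumes a power law. Here the power law itself is derived, for the interacting $N$-body process and from any initial state.

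The second purpose is to find how the original model departs from Zipf's law at finite $N$. The departure includes an oversized leader, known as the king effect [11]. Igoshin, Makarov and Morozov [12] recently found such a leader, together with a Zipf tail, in an additive exchange game, by mean-field theory and simulation.

Section 2 defines the model and states the results. Section 3 proves the universality of the exponent, and Section 4 derives the finite-size correction. The Appendix treats the stationary state.

We first recall how the exponent is read from ranked data. A cumulative distribution $x^{-b}$ corresponds to $x_r\propto r^{-1/b}$. Put $s_r=x_1+\dots+x_r$. For $1\ll r\le N$, this power law gives
$$
\frac{s_r}{s_N}\approx\Big(\frac rN\Big)^{1-1/b}\quad(b>1),\qquad \frac{s_r}{s_N}\approx\frac{\log r}{\log N}\quad(b=1).\tag{1}
$$
The shares $s_r/s_N$ are therefore sensitive to small deviations of $b$ from one.

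## 2. Model and results

Fix $b\ge1$, $\eta>0$ and a *rule*. A rule is a random pair $(U,V)$, not almost surely equal to $(1,0)$, with $\delta\le U\le1/\delta$ and $0\le V\le1/\delta$ for some $\delta\in(0,1)$. A state is a vector $x_1\ge\dots\ge x_N\ge0$ with $x_1>0$. Each of the following $N$ operations occurs independently at rate one.

1. *Trade at $i$*, for $1\le i<N$. Draw a fresh pair $(U,V)$ and replace $(x_i,x_{i+1})$ by $(Ux_i,\;x_{i+1}+Vx_i)$.
2. *Subsidy.* Add $\eta N^{-1/b}x_1$ to every entity.

After each operation the entities are sorted again. One unit of time corresponds to $N$ steps in [9].

The asset-distribution model is the case $(U,V)=(1-\alpha,\alpha)$, $\eta=\alpha$, $b=1$. Unequal amounts, as in Extension A of [9], correspond to $(1-\alpha_-,\alpha_+)$. Unequal probabilities, as in Extension B, correspond to a random choice between $(1-\alpha,0)$ and $(1,\alpha)$. Taking $V=0$ gives the multiplicative steps of the population model, with the subsidy in place of the floor.

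A rule is *conservative* if $U+V=1$. It is *non-lattice* if there is no $\beta>0$ such that $\log U$ and $\log(1+V)$ both lie in $\beta\mathbb Z$ almost surely. For the original model this means that $\log(1+\alpha)/\log(1-\alpha)$ is irrational, which excludes only countably many $\alpha$. Throughout,
$$
L=\log N,\qquad W=\log\log N,\qquad D=\sqrt{LW}.
$$

**Theorem 1.** *Take any rule, any initial state and any time $t\ge L^{3/2}$.*

*(a) For every $A>0$ there is $C$, depending only on $A$, $b$, $\eta$ and the rule, such that for $N\ge C$, with probability at least $1-L^{-A}$,*
$$
e^{-CD}\le\frac{r\,x_r^b}{\sum_i x_i^b}\le1\qquad\text{for all } r\le\lceil N/2\rceil .\tag{2}
$$
*In particular, $\log(x_r/x_1)=-b^{-1}\log r+O(D)$ for all these $r$.*

*(b) Let the rule be non-lattice, let $\lambda>0$, and let $\omega=\omega(N)\to\infty$. Then, uniformly in the initial state and in $t$,*
$$
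\max_{\omega D\le\log r\le L-\omega D}\Big|\frac{x_{\lceil\lambda r\rceil}}{x_r}-\lambda^{-1/b}\Big|\longrightarrow0\quad\text{in probability.}
$$

Since $D=o(L)$, part (a) gives the slope of the whole log-log plot. Part (b) gives the local slope at all intermediate ranks simultaneously. With the subsidy of [9] we have $b=1$, whatever the rule.

The normalized state $x/x_1$ has a unique stationary law (see the Appendix). For a conservative rule with $b=1$, the total asset has an almost sure growth rate $g=\lim_{t\to\infty} t^{-1}\log s_N(t)$. Put
$$
v=\mathbb E\big[(1+V)\log(1+V)+(1-V)\log(1-V)\big],\qquad \varepsilon=g/v .
$$

**Theorem 2.** *Let the rule be conservative and $b=1$. Then*
$$
\varepsilon=\frac{\log\log N-\log\log\log N+O(1)}{\log N}.\tag{3}
$$
*In the stationary state, uniformly in $1\le r\le N$,*
$$
\mathbb E\log\frac{s_r}{s_N}=-\varepsilon\log\frac Nr+O(1).\tag{4}
$$
*Moreover, $\mathbb E\,|\log(x_1/(\varepsilon s_N))|=O(1)$, and $\mathbb E\log(s_k/x_1)=O(1)$ uniformly for $k\le N^{1/W}$.*

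By (1), the shares are those of a power law with exponent $1/(1-\varepsilon)$. The exponent tends to one, but slowly enough to change the shares completely. The top $\sqrt N$ companies hold, in logarithmic mean, a share of order $\sqrt{W/L}$, whereas an exact Zipf law gives $1/2$. The leader holds a non-vanishing fraction of the assets of the top $N^{1/W}$ companies, whereas an exact Zipf law gives about $W/L$.

## 3. Time evolution and universality

Below, $N$ is large, and $c,C$ are positive constants that may change from line to line. A bound holds *with high probability* (w.h.p.) if, for each $A$, it holds with probability at least $1-L^{-A}$ once its constants are chosen according to $A$. We may therefore intersect $O(L^2)$ such events. All estimates are uniform in the initial state.

Every operation is a linear map with nonnegative coefficients, followed by sorting. Sorting preserves the componentwise order and does not increase $\ell^p$ distances for $p\ge1$. Hence two ordered states remain ordered when they undergo the same operations. We write $x^\circ$ for the *closed* process, in which the subsidies are omitted. Then $x(t)\ge x^\circ(t)$ whenever this holds at time zero.

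### 3.1 The time-evolution equation

Let $\xi_t$ be the compound Poisson process that makes jumps $\log U$ at rate one and jumps $\log(1+V)$ at rate one. The generator of $xe^{\xi_t}$ is
$$
\mathcal Lh(x)=\mathbb E\big[h(Ux)+h((1+V)x)-2h(x)\big].
$$
We have $\mathcal Lx^p=\psi(p)x^p$, where
$$
\psi(p)=\mathbb E\big[U^p+(1+V)^p-2\big].
$$
For the original model, $\psi(b)=0$ is the exponent equation of [9]. The first lemma bounds the error made by treating neighbours as equal. Write $Z_p=\sum_i x_i^p$.

**Lemma 1.** *Let $h\ge0$ be nondecreasing. The trades change $\sum_ih(x_i)$ at the mean rate $\sum_i\mathcal Lh(x_i)-R$, where*
$$
R=\mathcal Lh(x_N)+\sum_{i<N}\mathbb E\rho_i,\qquad
\rho_i=\big[h(x_i+Vx_i)-h(x_i)\big]-\big[h(x_{i+1}+Vx_i)-h(x_{i+1})\big].
$$
*Furthermore:*

- *(i) If $h\le1$, then $|R|\le4$ and $\sum_i\rho_i^2\le2$.*
- *(ii) If $h(x)=x^p$ with $1/2\le p\le2b$, then $|R|\le Cx_1^p$.*
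- *(iii) If $h(x)=x^p$ with $1\le p\le 2b$, then $R\ge-CZ_p/N$.*

*Proof.* A trade at $i$ changes the sum by
$$
[h(Ux_i)-h(x_i)]+[h((1+V)x_i)-h(x_i)]-\rho_i.\tag{5}
$$
Summing over $i<N$ gives the formula. Since $(1+V)x_{i+1}\le x_{i+1}+Vx_i\le(1+V)x_i$,
$$
|\rho_i|\le\big[h((1+V)x_i)-h((1+V)x_{i+1})\big]+\big[h(x_i)-h(x_{i+1})\big].
$$
The right side telescopes, so $\sum_i|\rho_i|\le h((1+V)x_1)+h(x_1)$. This gives (ii). It also gives (i), because $|\rho_i|\le1$ there. For $p\ge1$, convexity gives $\rho_i\ge0$, and $x_N^p\le Z_p/N$ yields (iii). ∎

The error is thus comparable to the contribution of a single entity, however large $N$ is. It resembles the cutoff that Brunet and Derrida introduced for travelling fronts [13].

We now pass to a growing frame. Define
$$
z_i(t)=e^{-\psi(b)t}x_i(t)^b,\qquad S=\sum_iz_i,\qquad \Pi_r=rz_r,\qquad X_t=b\xi_t-\psi(b)t .
$$
Let $n_t(K)$ be the number of $i$ with $z_i(t)\ge K$, and let $n_t^\circ(K)$ be the same count for the closed process started from the same state. Independent walkers would give the mean count
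$$
m_t(K)=\sum_i\mathbb P\big(z_i(0)e^{X_t}\ge K\big).
$$

**Lemma 2.** *For $t\ge1$ and $K>0$,*
$$
\mathbb E\big(n_t^\circ(K)-m_t(K)\big)^2\le C\big(m_t(K)+t^2\big).
$$

*Proof.* Write $m=m_t(K)$. Put $h_s(x)=\mathbb P\big(e^{-\psi(b)t}(xe^{\xi_{t-s}})^b\ge K\big)$ for $0\le s\le t$. This function is nondecreasing in $x$, takes values in $[0,1]$, and satisfies $(\partial_s+\mathcal L)h_s=0$. By Lemma 1(i),
$$
n_t^\circ(K)=m-\int_0^tR\,ds+M_t ,
$$
where $M$ is a martingale with $M_0=0$ and $|R|\le4$. In particular, $\mathbb En_t^\circ(K)\le m+4t$.

Let $\Gamma_s=(\partial_s+\mathcal L)h_s^2$. Then $\Gamma_s(x_i)$ is the expected sum of the squares of the two brackets in (5). Applying Lemma 1(i) to $h_s^2$ gives
$$
\mathbb E\int_0^t\sum_i\Gamma_s(x_i^\circ(s))\,ds\le \mathbb En_t^\circ(K)+4t\le m+8t .
$$
The jumps of $M$ are given by (5), so $\mathbb EM_t^2\le3(m+8t+2t)$. The claim follows. ∎

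### 3.2 The random walk in the logarithmic scale

We have $\mathbb Ee^{pX_t}=e^{t\varphi(p)}$ with $\varphi(p)=\psi(bp)-p\psi(b)$. The function $\varphi$ satisfies $\varphi''>0$ and vanishes at $0$ and $1$. Hence $v:=\varphi'(1)>0$ *for every rule*. This is the reason why no balance condition appears. For a conservative rule with $b=1$, this $v$ is the one defined in Section 2.

The rate function $I(u)=\sup_p(pu-\varphi(p))$ satisfies $I(v)=v$ and $I'(v)=1$. We need three standard estimates.

First, Chernoff's bound with $p=1$ and with $p=1\pm c\theta$ gives, for $0<\theta\le1$,
$$
\mathbb P(X_t\ge y)\le e^{-y},\qquad \mathbb P(X_t\ge y)\le e^{-y-c\theta^2t}\quad\text{if }|y-vt|\ge\theta t.\tag{6}
$$

Second, there are $c_0,C_0>0$ such that, for large integers $t$ and $|y-vt|\le c_0t$,
$$
\mathbb P(X_t\ge y)\ge c\,t^{-1/2}\exp\big(-y-C_0(y-vt)^2/t\big).\tag{7}
$$
To see this, tilt the law by $e^{pX_t}$ with $\varphi'(p)=y/t$. By the Berry–Esseen theorem, the tilted probability of $[y,y+C]$ is at least $ct^{-1/2}$ when $C$ is large. Undo the tilt and use $I(u)\le u+C_0(u-v)^2$.

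Third, suppose that the rule is non-lattice. Then $X_1$ is non-lattice, because $\xi_1$ has an atom at zero. Petrov's theorem [14] states that, as the integer $t\to\infty$,
$$
\mathbb P(X_t\ge tu)=\frac{(1+o(1))\,e^{-tI(u)}}{p\sqrt{2\pi t\varphi''(p)}},\qquad\varphi'(p)=u,
$$
uniformly for $u$ in a neighbourhood of $v$. Hence, for fixed $\sigma>0$,
$$
\frac{\mathbb P(X_t\ge y+\sigma)}{\mathbb P(X_t\ge y)}\to e^{-\sigma}\qquad\text{as } t\to\infty \text{ and } y/t\to v.\tag{8}
$$

### 3.3 The global power law

We show that $S$ cannot grow quickly, and that a large value of $\Pi$ at one rank is passed on to all other ranks. Put $n_*=\lceil N/2\rceil$.

**Lemma 3.** *For each $t\ge0$, w.h.p. $S(t)\le L^{C(1+t/L)}S(0)$.*

*Proof.* Let $\gamma=2bW/L$ and $p=b(1+\gamma)\le 2b$. By Minkowski's inequality, a subsidy multiplies $\|x\|_p$ by at most
$$
1+\eta N^{1/p-1/b}=1+\eta N^{-\gamma/p}\le1+\eta/L .
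$$
Together with Lemma 1(iii), this gives $\mathbb EZ_p(t)\le e^{(\psi(p)+C/L)t}Z_p(0)$. Since $\varphi(1+\gamma)\le CW/L$,
$$
\mathbb E\sum_iz_i(t)^{1+\gamma}\le e^{CWt/L}S(0)^{1+\gamma}.
$$
Hölder's inequality gives $S^{1+\gamma}\le N^\gamma\sum_iz_i^{1+\gamma}$, and $N^\gamma=L^{2b}$. Markov's inequality completes the proof. ∎

**Lemma 4.** *There is an integer $t_0\le CW$ such that w.h.p. $\Pi_{n_*}(t_0)\ge L^{-C}\Pi_1(0)$.*

*Proof.* Take $t_0=\lceil(A+1)W\rceil$ and follow each entity through the rearrangements. An entity can decrease only when it is the upper partner in a trade. This happens at rate at most one, and the entity then keeps at least the fraction $\delta$. Call the entity *good* if this happens at most $3t_0$ times in $[0,t_0]$. Each entity is good with probability at least $1-e^{-t_0}$.

With probability at least $1-4e^{-t_0}$, a subsidy occurs in $[0,t_0]$, the initial leader is good, and at least $n_*$ entities are good. The subsidy is then at least $\eta N^{-1/b}\delta^{3t_0}x_1(0)$, and every good entity keeps at least the fraction $\delta^{3t_0}$ of it. Thus $x_{n_*}(t_0)\ge\eta N^{-1/b}\delta^{6t_0}x_1(0)$. ∎

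**Lemma 5.** *Let $1\le r\le n\le N$ and $\ell=\log(n/r)$. Let $t$ be an integer with $CW\le t\le L^2$ and $w:=|\ell-vt|\le ct$. Then w.h.p.*
$$
\Pi_r(t)\ge L^{-C}e^{-Cw^2/t}\,\Pi_n(0).
$$

*Proof.* We may assume $z_n(0)>0$. Put $y=\ell-C_1W-8C_0w^2/t$, with $C_1$ large. For $c$ small, we have $|y-vt|\le2w+C_1W$. If also $t/W$ is large enough in terms of $C_1$, then $|y-vt|\le c_0t$ and
$$
C_0(y-vt)^2/t\le8C_0w^2/t+C_1W/2 .
$$
Take $K=z_n(0)e^y$. By (7),
$$
m_t(K)\ge n\,\mathbb P(X_t\ge y)\ge c\,r\,L^{C_1/2-1}.
$$
For $C_1$ large, Lemma 2 and Chebyshev's inequality show that $n_t(K)\ge n_t^\circ(K)\ge m_t(K)/2\ge r$ with probability at least $1-L^{-A}$. This means $z_r(t)\ge K$, which is the claim. ∎

*Proof of Theorem 1(a).* The upper bound in (2) holds because the $x_i$ are sorted. For the lower bound we chain Lemmas 4 and 5, using the Markov property. There are two kinds of move.

*Ascent from rank $n$ to rank $r\le n$.* There is an integer $\tau\le L/v+1$ such that w.h.p. $\Pi_r(\tau)\ge L^{-C}\Pi_n(0)$. If $\ell\ge CW$, use Lemma 5 with $\tau=\lceil\ell/v\rceil$. Otherwise take $\tau=0$ and use $\Pi_r\ge(r/n)\Pi_n$.

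*Cycle from rank $1$ to rank $1$.* Put $J=\lceil D\rceil$ and $T=t_0+\lceil v^{-1}\log n_*\rceil$. Apply Lemma 4, and then Lemma 5 from $n_*$ to $1$. Since $J^2/L\le CW$, every integer $\tau\in[T,T+J]$ satisfies $\Pi_1(\tau)\ge L^{-C}\Pi_1(0)$ w.h.p.

Now $S=\sum_n\Pi_n/n$, so some $n$ has $\Pi_n(0)\ge S(0)/(1+L)$. Fix $r\le n_*$ and let $k=\lceil3L/(vJ)\rceil$. Ascend from $n$ to $1$, perform $k$ cycles, apply Lemma 4, and ascend from $n_*$ to $r$.

The steps other than the cycles take a total time of at most $3L/v\le kJ$. The cycles can take any integer total time in $[kT,kT+kJ]$. We can therefore arrange that the chain ends at $t_*=k(T+J)$, which does not depend on $n$ or $r$. Since $kW\le CD$, w.h.p.
$$
\Pi_r(t_*)\ge L^{-C(k+3)}S(0)\ge e^{-CD}S(0).
$$
Apply this to $r=n_*$ and to all powers of two below $n_*$. Monotonicity of $z_r$ extends the bound to all $r\le n_*$, at the cost of a factor two.

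Finally, $t_*\le CL^2/D\le L^{3/2}/2$, and Lemma 3 gives $S(t_*)\le e^{CD}S(0)$ w.h.p. This proves (2) at time $t_*$. The initial state was arbitrary, so (2) holds at each fixed time $t\ge t_*$. ∎

### 3.4 The local power law

*Proof of Theorem 1(b).* We may assume $\omega D\le L$. Put $\tau=\lceil\sqrt\omega\,D\rceil\le L$, and restart the clock a time $\tau$ before the observation. By part (a) and homogeneity, we may assume
$$
S(0)=1,\qquad \Pi_j(0)\ge e^{-CD}\quad(j\le n_*).
$$
Write $m=m_\tau$ and fix $\sigma>0$. The following estimates are uniform over the levels $K$ with $\omega D/3\le\log(1/K)\le L-\omega D/3$.

*Step 1: the size of $m$.* The first bound in (6) gives $m(K)\le1/K$. For a lower bound, take $j=\lceil e^{v\tau}/K\rceil\le n_*$. Then $z_j(0)\ge Ke^{-v\tau-CD}$, so $m(K)\ge j\,\mathbb P(X_\tau\ge v\tau+CD)$. By (7),
$$
e^{-CD}\le K\,m(K)\le1.\tag{9}
$$

*Step 2: the shape of $m$.* Let $y_j=\log(K/z_j(0))$ and $\theta=\omega^{-1/8}$. By (6), the indices with $|y_j-v\tau|\ge\theta\tau$ contribute at most
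$$
e^{-c\theta^2\tau}\sum_j z_j(0)/K\le e^{-c\omega^{1/4}D}/K=o(m(K))
$$
to $m(K)$, and no more than this to $m(e^\sigma K)$. For the other indices (8) applies. Therefore
$$
m(e^\sigma K)/m(K)\to e^{-\sigma}.\tag{10}
$$

*Step 3: the closed process.* By (9), $m(K)$ exceeds every fixed power of $L$. Lemma 2 and a union bound show that $n_\tau^\circ(K)/m(K)\to1$ in probability, simultaneously for the $O(L/\sigma)$ levels in $e^{\sigma\mathbb Z}$.

*Step 4: the subsidies.* Let $d=x-x^\circ\ge0$ and $Q=\sum_id_i^{2b}$. Before sorting, a trade at $i$ increases $Q$ by at most $C(d_i^{2b}+d_{i+1}^{2b})$, and sorting does not increase $Q$. A subsidy increases $Q$ by at most $C(Q+Z_{2b}/N)$. Lemma 1(iii) and Minkowski's inequality give $\mathbb EZ_{2b}(s)\le e^{Cs}Z_{2b}(0)\le e^{Cs}$.

By Gronwall's and Markov's inequalities, $Q(\tau)\le e^{C\tau}/N$ with probability tending to one. An index with $z_i(\tau)\ge K$ and $z_i^\circ(\tau)<e^{-\sigma}K$ has $d_i^{2b}\ge c_\sigma e^{-C\tau}K^2$. The number of such indices is therefore at most
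$$
\frac{C_\sigma e^{C\tau}}{NK^2}\le\frac{C_\sigma e^{C\tau-\omega D/3}}{K}=o(m(K)).
$$
Hence $n_\tau^\circ(K)\le n_\tau(K)\le n_\tau^\circ(e^{-\sigma}K)+o(m(K))$.

*Step 5: conclusion.* The counts are monotone in $K$, and $\sigma$ is arbitrary. Steps 2–4 thus give $n_\tau(K)/m(K)\to1$ in probability, uniformly for $\omega D/2\le\log(1/K)\le L-\omega D/2$.

By (9), $z_r(\tau)=e^{O(D)}/r$ for the ranks in the theorem, so these values lie well inside that range of levels. Since $n_\tau(z_r)\ge r>n_\tau(e^\sigma z_r)$ for every $\sigma>0$, (10) gives $m(z_r)/r\to1$. The same holds for the rank $\lceil\lambda r\rceil$, so $m(z_{\lceil\lambda r\rceil})/m(z_r)\to\lambda$. By (10) and the monotonicity of $m$, we get $z_{\lceil\lambda r\rceil}/z_r\to1/\lambda$. Taking $b$th roots completes the proof. ∎

## 4. Finite-size correction for conservative trades

Let $b=1$ and $U+V=1$. Then $\psi(1)=0$, $\varphi=\psi$ and $S=s_N$. We start the normalized process in its stationary law, with $S(0)=1$. Only the subsidy changes $S$, so
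$$
g=\mathbb E\log(1+\eta Y),\qquad Y=x_1/S.\tag{11}
$$
If $F$ is any of the functions $s_k$ or $\|x\|_p$, then $\log(F/S)$ is bounded and stationary. Consequently,
$$
\mathbb E\log F(x(t))-\mathbb E\log F(x(0))=gt.\tag{12}
$$

The idea is as follows. Subsidies enter at the bottom of the ranking and climb at speed $v$ in the logarithmic scale. They reach the top after a time $L/v$ and accumulate there. The leader therefore holds a share of order $e^{-gL/v}=N^{-\varepsilon}$, while (11) says that this share is of order $\varepsilon$. This suggests that $\varepsilon N^\varepsilon$ is of order one, which is (3). The next two lemmas supply the proof.

**Lemma 6.** $\varepsilon L\le W-\log W+C$.

*Proof.* Let $p=1+\gamma$ with $0<\gamma\le1$, and apply Lemma 1 to $h(x)=x^p$. For $u\le x_i$ we have $(u+Vx_i)^\gamma-u^\gamma\ge\gamma\log(1+V)\,u^\gamma$. Hence
$$
\rho_i=p\int_{x_{i+1}}^{x_i}\big[(u+Vx_i)^\gamma-u^\gamma\big]du\ge\gamma\log(1+V)\,(x_i^p-x_{i+1}^p).
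$$
Also $\psi(p)\ge v\gamma$ by convexity. Summing over $i$ gives
$$
R\ge c\gamma x_1^p.\tag{13}
$$

With $a=\eta x_1/N$, a subsidy increases $Z_p$ by
$$
\Delta\le pa\sum_j(x_j+a)^\gamma\le paN(S/N+a)^\gamma\le CN^{-\gamma}x_1S^\gamma .
$$
If $S\le e^{1/\gamma}x_1$, then $\Delta\le CN^{-\gamma}x_1^p$. Otherwise, the inequality $Z_p\ge N^{-\gamma}S^p$ gives $\Delta\le CYZ_p\le Ce^{-1/\gamma}Z_p$.

Choose $\gamma=(W-\log W+C_2)/L$, so that $N^{-\gamma}\le2e^{-C_2}\gamma$. For $C_2$ large, (13) absorbs the first bound on $\Delta$. In both cases, the mean rate of change of $Z_p$ is at most $(\psi(p)+Ce^{-1/\gamma})Z_p$. Jensen's inequality and (12) now give
$$
pg\le\psi(p)+Ce^{-1/\gamma}\le v\gamma+C\gamma^2 .
$$
The lemma follows because $\gamma^2L\to0$. ∎

In particular, $gD\to0$.

**Lemma 7.** *For $1\le k\le r\le N$,*
$$
\mathbb E\log(s_r/s_k)\le\varepsilon\log(r/k)+C.
$$

*Proof.* Start the closed process from $(x_1,\dots,x_r,0,\dots,0)/s_r$, evaluated at time zero. Its total asset stays equal to one, and $x(t)\ge s_r(0)x^\circ(t)$. By (12),
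$$
\mathbb E\log(s_r/s_k)\le gt-\mathbb E\log s_k^\circ(t)\qquad\text{for all }t\ge0.\tag{14}
$$
For $1/2\le q<1$ we have $\psi(q)<0$ and $Z_q^\circ(0)\le r^{1-q}$. Since $x_1^\circ\le1$, Lemma 1(ii) gives
$$
\mathbb EZ_q^\circ(t)\le r^{1-q}e^{t\psi(q)}+C/|\psi(q)|.\tag{15}
$$
Let $k_0=\lceil e^{5D}\rceil$. We treat the ranks below and above $k_0$ separately.

*The case $r\le k_0$.* Take $q=1/2$ and $t=C\log k_0$, so that (15) is bounded. Since $Z_{1/2}^\circ\ge(x_1^\circ)^{-1/2}$, Jensen's inequality gives $-\mathbb E\log x_1^\circ(t)\le C$. Also $gt\le CgD\to0$. Hence (14) yields
$$
\mathbb E\log(s_r/s_k)\le\mathbb E\log(s_r/x_1)\le C .
$$

*The case $k\ge k_0$.* Take $q=1-\theta$ with $\theta=\sqrt{W/L}$. Then $\theta D=W$ and $\psi(q)\le-v\theta+C\theta^2$. Since $x_i^\circ\le1/k$ for $i>k$, we have $Z_q^\circ\ge k^\theta(1-s_k^\circ)$.

Put $t=v^{-1}\log(r/k)+C_3D$, which is at most $2L/v$ for large $N$. For $C_3$ large, (15) gives
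$$
\mathbb E\big(1-s_k^\circ(t)\big)\le e^{-vC_3W+CW}+CL^{-5}/\theta\le L^{-2}.
$$
On the interval $[1/N,1]$, which contains $s_k^\circ$, convexity gives $-\log s\le2L(1-s)$. Thus $-\mathbb E\log s_k^\circ(t)\le2/L$. Since $gt=\varepsilon\log(r/k)+o(1)$, the claim follows from (14).

If $k<k_0<r$, write $s_r/s_k=(s_r/s_{k_0})(s_{k_0}/s_k)$ and combine the two cases. ∎

*Proof of Theorem 2.* By (11) and concavity, $g\ge\log(1+\eta)\,\mathbb EY$, so $\mathbb EY\le C\varepsilon$. Jensen's inequality and Lemma 7, with $k=1$ and $r=N$, give
$$
\log(1/\varepsilon)-C\le-\mathbb E\log Y\le\varepsilon L+C.\tag{16}
$$
Lemma 6 implies $\log(1/\varepsilon)\ge W-\log W-C$. By (16), $\varepsilon L\ge W-\log W-C$. Together with Lemma 6, this proves (3).

It follows from (3) that $\log(1/\varepsilon)=\varepsilon L+O(1)$. Hence (16) becomes
$$
\mathbb E\log(S/x_1)=\varepsilon L+O(1).\tag{17}
$$
Lemma 7 gives $\mathbb E\log(S/s_r)\le\varepsilon\log(N/r)+C$. Conversely, by (17) and Lemma 7,
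$$
\mathbb E\log(S/s_r)=\mathbb E\log(S/x_1)-\mathbb E\log(s_r/x_1)\ge\varepsilon\log(N/r)-C .
$$
This proves (4).

Finally, $\mathbb E(Y/\varepsilon)\le C$ and $\mathbb E\log(Y/\varepsilon)\ge-C$ together imply $\mathbb E|\log(Y/\varepsilon)|\le C$. The bound on $\mathbb E\log(s_k/x_1)$ follows from Lemma 7, because $\varepsilon\log k\le C$ for $k\le N^{1/W}$. ∎

## 5. Summary

We proved that the asset-distribution model obeys Zipf's law, both globally and, for non-lattice rules, locally. The law is established within a time $(\log N)^{3/2}$ from any initial state. With a fixed floor, an asymmetry of the steps changes the exponent. With a subsidy tied to the leader, the asymmetry is absorbed by the overall growth, and the exponent depends only on how the subsidy scales with $N$.

For conservative trades we obtained the growth rate up to an error $O(1/\log N)$, and the logarithmic mean of every top share up to $O(1)$. The effective exponent exceeds one by about $\log\log N/\log N$.

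We have not identified the bounded term in (3), and we do not claim that the error $D$ in (2) is optimal. Equation (4) concerns the mean logarithm, or equivalently its long-time average. Whether it holds for a typical single configuration at all ranks remains open.

## Appendix. The stationary state

The vector $x/x_1$ is a Markov process on a compact set, and each operation acts continuously on that set. A stationary law therefore exists by the Krylov–Bogolyubov argument.

After the first subsidy, all entries are positive and remain so. For positive vectors, consider Hilbert's projective distance
$$
\operatorname{dist}(x,x')=\log\max_i(x_i/x_i')-\log\min_i(x_i/x_i').
$$
The operations preserve order and are homogeneous of degree one, so they do not increase this distance.

A run of $j$ consecutive subsidies leaves $x_1-x_N$ unchanged and multiplies $x_1$ by $(1+\eta N^{-1/b})^j$. After such a run, every state satisfies
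$$
x_N/x_1\ge1-(1+\eta N^{-1/b})^{-j}.
$$
Arbitrarily long runs occur almost surely. Hence the distance between any two copies driven by the same operations tends to zero.

The stationary law is therefore unique and ergodic. Long-time averages of continuous functions of $x/x_1$ converge to their stationary means from every initial state. For a conservative rule with $b=1$, $\log S$ increases by $\log(1+\eta Y)$ at rate one, so $g$ exists and is given by (11).
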